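\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{observation}{Observation}
\newcommand{\Pref}{\mathcal{P}}
\newcommand{\red}{\mathsf{red}}

\title{A Short Proof of Certificate Reconstruction for QBF Preprocessing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A QBF solver that runs after a preprocessor certifies only the simplified
formula. Janota, Grigore, and Marques-Silva showed that, for seven common
preprocessing techniques, QU-resolution refutations and models can be carried
back to the original formula, whereas term-resolution proofs may blow up
exponentially. This paper gives a shorter proof of these results. Refutations
are reconstructed in one forward pass, under an invariant that frees
resolution from its side conditions. Models are reconstructed by substitution.
Only blocked clause elimination and variable elimination do not come with an
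evident substitution, and one propositional lemma settles both. The
exponential lower bound follows from the soundness of term-resolution.
\end{abstract}

\section{Introduction}

Solvers for quantified Boolean formulas (QBFs) depend on preprocessing, and
their users often need a certificate of the answer. To have both, one must
turn a certificate for the simplified formula into one for the input. Janota,
Grigore, and Marques-Silva~\cite{JGM} showed how to do so for unit
propagation, subsumption, self-subsumption, pure literals, blocked clause
elimination, variable elimination, and equivalent literal substitution. Their
certificates are QU-resolution refutations for false formulas and models for
true ones. This result, the content of their Section~5, is
Theorem~\ref{thm:main} below.

The original proof goes through the techniques one at a time. It edits the
refutation in three different ways, and it verifies separate strategies for
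blocked clauses and for variable elimination, the latter by nested cases. The
later route through the QRAT proof system~\cite{HSB14a,HSB14b,HSB17} is more
uniform. However, it must first simulate each technique by a sequence of QRAT
steps, and for false formulas it yields QRAT refutations rather than
QU-resolution refutations.

The proof given here has no simulation layer and edits no refutation. It
checks two facts about a step that turns a matrix $\phi$ into $\phi'$. First,
the clauses of $\phi'$ are derivable, up to weakening and up to universal
literals that can be reduced at the very end. Second, $\phi'$ implies a
substitution instance of $\phi$ that respects the prefix.

The paper provides:
\begin{itemize}
\item a proof of the term-resolution lower bound of~\cite{JGM} from soundness
  alone (Section~\ref{sec:limits});
\item one invariant that reconstructs refutations for all the techniques
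  (Section~\ref{sec:refutations});
\item one lemma that reconstructs models for both blocked clause elimination
  and variable elimination, the other techniques being immediate
  (Section~\ref{sec:models}).
\end{itemize}
Theorem~\ref{thm:main} is proved from the definitions, with no outside result.

\section{Preliminaries}

Clauses and terms are sets of literals, read as disjunctions and conjunctions
respectively. The complement of a literal $l$ is $\bar l$. A clause is
\emph{tautologous} if it contains a complementary pair. A QCNF
$\Phi=\Pref.\,\phi$ consists of a quantifier prefix $\Pref$ and a
\emph{matrix} $\phi$, which is a set of non-tautologous clauses over the
variables of~$\Pref$. We write $k<l$ if the variable of $k$ precedes that of
$l$ in $\Pref$, and we put
\[
  \phi_l=\{C\in\phi \mid l\in C\},\qquad C^{<l}=\{k\in C\mid k<l\}.
\]
The symbol $\models$ denotes propositional implication. For a formula $g$ and
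a literal $l$ on the variable $x$, the substitution $g/l$ replaces $x$ by $g$
if $l=x$, and by $\lnot g$ if $l=\bar x$.

\subsection{QU-resolution}

QU-resolution~\cite{VG} has two rules. \emph{Resolution} derives $A\lor B$
from $A\lor k$ and $B\lor\bar k$, provided that $A\lor B$ is not tautologous
and contains neither $k$ nor~$\bar k$. The literal $k$ may be existential or
universal. \emph{$\forall$-reduction} derives from $C$ the clause $\red(C)$,
obtained by deleting the universal literals that precede no existential
literal of~$C$. A \emph{refutation} derives the empty clause from the matrix.

\subsection{Term-Resolution and Model Generation}

The \emph{leaves} of a term-resolution proof are terms that have no
complementary pair and share a literal with every clause of the matrix. From
them the proof derives the empty term by the duals of the two rules above:
resolution of terms and $\exists$-reduction. The matrix is thus consulted only
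at the leaves. The calculus is sound: a QCNF with such a proof is
true~\cite{GNT}.

\subsection{Models}

A \emph{strategy} $M$ assigns to each existential variable $x$ a formula
$M(x)$ over the universal variables preceding~$x$. We apply $M$ to formulas as
a substitution. It is a \emph{model} of $\Pref.\,\phi$ if $M(\phi)$ is a
tautology. As in~\cite{JGM}, a strategy is stored as a circuit, and its size
is the number of $\land$-gates.

\section{QBF Preprocessing Techniques}\label{sec:techniques}

Each of the following techniques, taken from~\cite{JGM}, turns $\Pref.\,\phi$
into $\Pref.\,\phi'$. We keep the prefix fixed. This loses nothing: a variable
absent from the matrix plays no role in a refutation, and a model may define
it as~$0$ if it is existential.

\emph{Unit propagation} applies to a unit clause $l\in\phi$ with $l$
existential. It deletes $\phi_l$ and erases $\bar l$ from the other clauses.

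\emph{Subsumption} deletes a clause that contains another clause of $\phi$.
\emph{Self-subsumption} replaces $C$ by a resolvent $R\subseteq C$ of $C$ and
another clause of~$\phi$.

The \emph{pure literal rule} applies to a literal $l$ that occurs in $\phi$
while $\bar l$ does not. It deletes $\phi_l$ if $l$ is existential, and erases
$l$ from all clauses if $l$ is universal.

\emph{Blocked clause elimination} (BCE) deletes a clause $C$ that has an
existential literal $l$ such that $C^{<l}$ contains the complement of a
literal of $D$, for every $D\in\phi_{\bar l}$.

\emph{Variable elimination} (VE) on an existential literal $l$ replaces
$\phi_l\cup\phi_{\bar l}$ by all resolvents on $l$ of these clauses. It has a
side condition: if $C\in\phi_l$ contains a literal $k>l$, then $C^{<l}$
contains the complement of a literal of $D$, for every $D\in\phi_{\bar l}$.

\emph{Equivalent literal substitution} (ELS) uses the graph with an edge
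$a\to b$ for each way of writing a binary clause of $\phi$ as $\bar a\lor b$.
Let $S$ be a strongly connected component. ELS reports falsity, which we
record as $\phi'=\{\emptyset\}$, if there are $a,b\in S$ such that
\begin{enumerate}
\item[(1)] $a$ and $b$ are distinct and universal; or
\item[(2)] $a$ is existential, $b$ is universal, and $a<b$; or
\item[(3)] $a$ is existential and $b=\bar a$.
\end{enumerate}
Otherwise $S$ has no complementary pair, and all its literals other than the
outermost one, $r$, are existential. Let $\rho$ consist of the substitutions
$r/a$ for $a\in S\setminus\{r\}$. Then $\phi'$ is $\phi[\rho]$ without its
tautologous clauses.

A \emph{run} is a sequence $\Phi_0,\dots,\Phi_m$ in which each formula arises
from the previous one by one of these techniques. It records the technique
used in each step and its arguments.

\section{Limitations}\label{sec:limits}

We first recover the reason why true formulas are certified by models.
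Consider the following true formula from~\cite{JGM}:
\[
  \Theta_n=\forall u_1\exists e_1\dots\forall u_n\exists e_n.\,
  \bigwedge_{i=1}^n(\bar u_i\lor e_i)\land(u_i\lor\bar e_i).
\]
The idea is that a proof with too few leaves would also prove a false formula.

\begin{proposition}\label{prop:lower}
Every term-resolution proof of $\Theta_n$ has at least $2^n$ leaves.
\end{proposition}
\begin{proof}
For each $i$, a leaf contains either $u_i,e_i$ or $\bar u_i,\bar e_i$, so it
determines an assignment to $u_1,\dots,u_n$. Suppose that no leaf determines
the assignment~$\tau$. Let $B$ be the clause over $u_1,\dots,u_n$ falsified by
$\tau$ alone. Every leaf shares a literal with $B$, so the proof stays valid
when $B$ is added to the matrix. But the resulting formula is false, since $B$
is purely universal. This contradicts soundness.\qed
\end{proof}

The instance of soundness used here is easy to see directly. Every derived
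term keeps a literal of $B$, because $\exists$-reduction removes none, and $B$
contains at most one of the two literals resolved upon.

\begin{corollary}
In the worst case, reconstructing a term-resolution proof after BCE or VE
takes time exponential in the time spent on preprocessing.
\end{corollary}
\begin{proof}
In $\Theta_n$, the literal on $e_i$ is the last one in both of its clauses,
and these clauses clash on $u_i$. Hence $2n$ steps of BCE, or $n$ steps of VE,
give the empty matrix, which has a one-term proof. Apply
Proposition~\ref{prop:lower}.\qed
\end{proof}

\section{Certificate Reconstruction}

\begin{theorem}[\cite{JGM}]\label{thm:main}
Given a run $\Phi_0,\dots,\Phi_m$ and a QU-resolution refutation (resp.\ a
model) of $\Phi_m$, one can compute in polynomial time a QU-resolution
refutation (resp.\ a model) of~$\Phi_0$. The certificate grows by an additive
term polynomial in the size of the run.
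\end{theorem}

The two halves are Propositions~\ref{prop:ref} and~\ref{prop:mod}.
Table~\ref{tab:all} summarizes their proofs, in terms that are defined below.

\begin{table}[t]\centering
\caption{What each technique contributes to the reconstruction}
\label{tab:all}
\setlength{\tabcolsep}{.6em}
\begin{tabular}{@{}lll@{}}
\toprule
Technique & New clauses come from & Witness\\
\midrule
subsumption & (none) & identity\\
self-subsumption & a cut & identity\\
universal pure literal & adding $l$ to $L$ & identity\\
ELS, falsity & cuts and reductions & identity\\
ELS, substitution & cuts & $\rho$\\
unit propagation & cuts & $1/l$\\
existential pure literal & (none) & $1/l$\\
BCE & (none) & $(l\lor g)/l$\\
VE & cuts & $g/l$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Refutations}\label{sec:refutations}

We follow the run forwards and grow a single QU-resolution derivation
from~$\Phi_0$. We also keep the set $L$ of universal literals that have been
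erased as pure. Call a clause $C$ \emph{available} if it is tautologous or the
derivation contains a clause $C^*\subseteq C\cup L$. Supersets of available
clauses are available, and a clause stays available when $L$ or the derivation
grows. The point of this definition is that available clauses can be resolved
with no side condition.

\begin{lemma}\label{lem:cut}
Suppose that $L$ has no complementary pair, and consider only clauses that
avoid the variables of $L$. Each of the following costs at most one
QU-resolution step.
\begin{description}
\item[Cut.] If $A\lor k$ and $B\lor\bar k$ are available, then $A\lor B$ can
  be made available.
\item[Reduction.] If $C$ is available and not tautologous, then $\red(C)$ can
  be made available.
\end{description}
\end{lemma}
\begin{proof}
For a cut, let $C=A\lor B$. We may assume that $C$ is not tautologous and
contains neither $k$ nor $\bar k$, since otherwise it is already available (in
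the latter case as a superset of a premise). Then neither premise is
tautologous, so we have derived clauses $A^*\subseteq C\cup L\cup\{k\}$ and
$B^*\subseteq C\cup L\cup\{\bar k\}$. If one of them lies in $C\cup L$, we are
done. Otherwise resolve them on $k$. The result lies in $C\cup L$, which has
no complementary pair and avoids $k$ and $\bar k$, so the step is legal.

For a reduction, take a derived $C^*\subseteq C\cup L$. All existential
literals of $C^*$ lie in $C$. Hence $\red(C^*)\subseteq\red(C)\cup L$.\qed
\end{proof}

\begin{proposition}\label{prop:ref}
A refutation of $\Phi_m$ yields, in polynomial time, a refutation of $\Phi_0$
that is longer by at most a polynomial in the size of the run.
\end{proposition}
\begin{proof}
We maintain that all clauses of the current matrix $\phi$ are available and
avoid the variables of $L$, and that $L$ has no complementary pair. At the
start, $L$ is empty and the derivation lists the matrix of $\Phi_0$. No
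technique introduces a variable, and deleting clauses is harmless, so only new
clauses need attention.

For a universal pure literal $l$, add $l$ to $L$. The shortened clauses are
then available, and the variable of $l$ has left the matrix. Each new clause
of unit propagation, self-subsumption, and VE is one cut of two clauses
of~$\phi$.

For ELS, cuts along a path make $\bar a\lor b$ available for any $a,b\in S$.
In case~(1) this clause reduces to the empty clause. In cases (2) and~(3), the
clauses $\bar a\lor b$ and $a\lor\bar b$ reduce to $\bar a$ and $a$, and a cut
gives the empty clause. In the remaining case, cuts with the clauses
$\bar a\lor r$ and $a\lor\bar r$, for $a\in S\setminus\{r\}$, turn each
$C\in\phi$ into~$C[\rho]$.

After the run, which took polynomially many cuts and reductions, apply
Lemma~\ref{lem:cut} to each step of the refutation of $\Phi_m$. The empty
clause becomes available, so a subset of $L$ has been derived. One
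$\forall$-reduction empties it.\qed
\end{proof}

\subsection{Models}\label{sec:models}

A \emph{witness} for a step from $\Pref.\,\phi$ to $\Pref.\,\phi'$ is a
substitution $\sigma$ with $\phi'\models\phi[\sigma]$ that fixes the universal
variables and maps each existential variable $x$ to a formula over $x$ and the
variables preceding it.

\begin{observation}\label{obs:compose}
If $\sigma$ is a witness and $M'$ is a model of $\Pref.\,\phi'$, then
$M(x)=M'(\sigma(x))$ defines a model of $\Pref.\,\phi$.
\end{observation}

Indeed, $M(x)$ mentions only universal variables preceding $x$, and
$M(\phi)=M'(\phi[\sigma])$ is implied by the tautology $M'(\phi')$. From here
on the argument is propositional.

BCE and VE both delete a set $E$ of clauses containing a literal $l$. To
restore them, we make $l$ true whenever one of them is not already satisfied
by an earlier literal.

\begin{lemma}\label{lem:repair}
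Let $E\subseteq\phi_l$ and $g=\bigvee_{C\in E}\lnot C^{<l}$. Suppose that an
assignment satisfies $\phi\setminus E$ and all the clauses
\begin{equation}\label{eq:cross}
  C^{<l}\lor(D\setminus\{\bar l\})\qquad(C\in E,\ D\in\phi_{\bar l}).
  \tag{$*$}
\end{equation}
Then it satisfies $\phi[(l\lor g)/l]$.
\end{lemma}
\begin{proof}
If $g$ is false, the substitution changes no value, and each $C\in E$ is true
through $C^{<l}$. If $g$ is true, the substitution makes $l$ true. This
satisfies $E$ and can harm only clauses $D\in\phi_{\bar l}$. But some $C^{<l}$
is false, so every $D\setminus\{\bar l\}$ is true by~\eqref{eq:cross}.\qed
\end{proof}

\begin{proposition}\label{prop:mod}
A model of $\Phi_m$ yields, in polynomial time, a model of $\Phi_0$ that has
at most one more gate for each literal occurrence deleted by BCE or~VE.
\end{proposition}
\begin{proof}
We give a witness for each step and apply Observation~\ref{obs:compose} from
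the last step to the first, sharing the circuit already built.

After subsumption, self-subsumption, the universal pure literal rule, or an
ELS that reports falsity, every clause of $\phi$ contains a clause of $\phi'$.
So the identity is a witness. Unit propagation, the existential pure literal
rule, and the remaining case of ELS are substitutions by definition: $\phi'$
is equivalent to $\phi[1/l]$ or to $\phi[\rho]$. None of these witnesses needs
a gate.

For BCE, take $E=\{C\}$. Then $\phi\setminus E=\phi'$ and the
clauses~\eqref{eq:cross} are tautologous. By Lemma~\ref{lem:repair},
$(l\lor g)/l$ is a witness.

For VE, take $E=\phi_l$. If $C\in E$ has a literal $k>l$, its
clauses~\eqref{eq:cross} are tautologous by the side condition. If not, then
$C^{<l}=C\setminus\{l\}$, so each of them is tautologous or a resolvent
in~$\phi'$. Hence an assignment satisfying $\phi'\land\bar l$ meets the
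hypotheses of Lemma~\ref{lem:repair}, and so satisfies $\phi[g/l]$. Neither
$\phi'$ nor $\phi[g/l]$ mentions the variable of $l$. Therefore
$\phi'\models\phi[g/l]$, and $g/l$ is a witness.

In both cases $g$ mentions only variables preceding $l$, and the witness needs
at most $\sum_{C\in E}|C|$ gates.\qed
\end{proof}

\begin{example}
Eliminating $e_i$ from $\Theta_n$ gives $E=\{\bar u_i\lor e_i\}$ and $g=u_i$.
The reconstructed model is $M(e_i)=u_i$.
\end{example}

\begin{remark}
The formula $g$ must be built from the clauses that the side condition of VE
restricts. In the arXiv version of~\cite{JGM}, the side condition restricts
$\phi_x$, while Proposition~3 builds the definition of $x$ from
$\phi_{\bar x}$. For
$\forall u\exists x\exists y.\,(x\lor u)\land(\bar x\lor y)$ that definition
is $x=0$, which fails at $u=0$. The slip is repaired by exchanging the
polarities. Above, $l$ may have either sign, so both readings are covered.
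\end{remark}

\section{Related Work}

Theorem~\ref{thm:main}, the formulas $\Theta_n$, and their lower bound are due
to Janota, Grigore, and Marques-Silva~\cite{JGM}. So are the ideas of carrying
pure universal literals through a refutation and of deriving equivalences
along paths. Their Propositions 3 and~4 define, separately for VE and BCE,
functions of essentially the shape used in Lemma~\ref{lem:repair}. What is
gained here is a shorter verification. The legality of resolution is checked
once, in Lemma~\ref{lem:cut}, and paths through complementary literals need no
special care. Strategies appear only in Observation~\ref{obs:compose}. The two
propositions on strategies give way to one lemma with two cases. The lower
bound of~\cite{JGM} traces a path from the root of the proof to a leaf, and
Janota~\cite{J17} generalizes that argument. The direct check after
Proposition~\ref{prop:lower} is the same argument read forwards.

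Heule, Seidl, and Biere introduced QRAT and extracted Skolem functions from
its proofs~\cite{HSB14a,HSB14b,HSB17}. Their work already treats BCE and VE by
a common rule, and the set $C^{<l}$ is a form of their outer clause. Fazekas et
al.~\cite{FHSB} combine the extracted functions with those returned by a
solver. QRAT achieves more than Theorem~\ref{thm:main} in other respects: it
covers universal expansion, and its proofs of true formulas are checkable in
polynomial time. To obtain the model half of the theorem from it, one needs
unit propagation tests, outer resolvents, the extraction theorem, and a
clause-by-clause simulation of the techniques. Here each preprocessing step is
handled whole, by one substitution. Wimmer et al.~\cite{WWSB} reconstruct
Skolem functions after preprocessing in the more general setting of DQBF.

The tools used above have propositional ancestors. Repairing an assignment by
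flipping one literal is the usual argument for blocked clauses and their
generalizations~\cite{Kul,JB,JHB}. Substitutions serve as witnesses of
redundancy in the work of Buss and Thapen~\cite{BT}. Lemma~\ref{lem:cut}
adapts the folklore elimination of weakening from resolution proofs.

\section{Conclusions and Future Work}

Certificate reconstruction for the techniques of~\cite{JGM} rests on two
facts about each step: its new clauses can be made available, and it has a
witness. Any further technique for which both facts can be established in
polynomial time, without introducing variables, can be added to
Theorem~\ref{thm:main}. Universal expansion introduces variables, and it lies
outside this paper as it lies outside~\cite{JGM}. The construction has not
been implemented, and comparing its certificates with those of existing tools
is left for future work.

\end{document}
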